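\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Reverse precession of a massive vortex\\
in a three-dimensional binary Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex with a heavy filled core can precess against its own circulation. The existing equations for this effect are approximate and two-dimensional. Here it is treated exactly, at small amplitude, within the three-dimensional coupled Gross--Pitaevskii equations. It is proved for arbitrary repulsive couplings and filling that reverse precession occurs if and only if all nonaxisymmetric perturbations raise the energy. Its rate lies below the trap frequency and below an explicit bound set by the trap anisotropy. Reverse precession never occurs in a spherical trap, whereas in every oblate trap it occurs for suitable parameters. For a small core in the Thomas--Fermi regime, an equation of motion and the critical mass are derived with logarithmic accuracy. This mass diverges as the trap becomes spherical.
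\end{abstract}

\maketitle

\section*{Introduction}

Two Bose--Einstein condensates held in one trap separate in space when their mutual repulsion is strong enough [1,2]. One of them can then occupy the core of a quantized vortex in the other. Such filled vortices were observed to precess more slowly than empty ones [3]. McGee and Holland explained this by buoyancy and predicted that a sufficiently heavy core could stop the precession or reverse it [4].

Later work has relied mainly on planar models of a point vortex with mass [5,6]. Ruban [7] derived such a model for a smooth trap. He found that the drift changes direction at large mass if the filler has the weaker self-repulsion, and confirmed this in two-dimensional simulations. His equation assumes a small circular core, neglects sound, and contains estimated coefficients. It reproduces Gross--Pitaevskii trajectories well once these coefficients are fitted [8]. The rigorous results of [9] concern the point-vortex equations themselves.

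The three-dimensional problem was left open in [7], where preliminary simulations of strongly oblate clouds were reported to resemble the planar case. Drops with attached vortex lines have been simulated [10], but we know of no criterion for reverse precession in three dimensions. The difficulty is that the line can bend, so a heavy core that holds one part of it need not hold the rest.

In this work, such a criterion is obtained from the Gross--Pitaevskii equations with no assumption about the core or about sound. It leads to exact bounds on the precession rate and shows that the spherical trap is a sharp boundary for the effect. These results, Theorems 1--3, are proved. We then derive the three-dimensional counterpart of the equation in [7] and find the critical mass in closed form. That last part is an asymptotic calculation with logarithmic accuracy.

The positivity argument used below is known from the stability theory of static Ginzburg--Landau vortices [11--13]. The new observation is that it remains valid at finite frequency when the rotation is opposite to the circulation.

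\section*{Initial model}

We take equal atomic masses and use trap units as in [7]. In cylindrical coordinates $(r,\theta,z)$, the vortex component $A$ and the filler $B$ obey
\begin{align}
i\dot A&=-\tfrac12\nabla^2A+\left[V+g_{11}|A|^2+g_{12}|B|^2\right]A,\nonumber\\
i\dot B&=-\tfrac12\nabla^2B+\left[V+g_{12}|A|^2+g_{22}|B|^2\right]B,
\label{GP}
\end{align}
where $V=(r^2+\lambda^2z^2)/2$, $g_{11},g_{12}>0$, and $g_{22}\ge0$. The trap is oblate for $\lambda>1$. The norms $N_a=\int|A|^2$ and $N_b=\int|B|^2$ are conserved, and so is the energy
\begin{equation}
{\cal H}=\int\Big[\frac{|\nabla A|^2+|\nabla B|^2}{2}+V(|A|^2+|B|^2)
+\frac{g_{11}}{2}|A|^4+g_{12}|A|^2|B|^2+\frac{g_{22}}{2}|B|^4\Big].
\end{equation}
Integrals without a differential are taken over all space, and $\langle f,g\rangle=\int fg$.

A \emph{straight filled vortex} is a finite-energy solution
\begin{equation}
A=a(r,z)e^{i\theta-i\mu_at},\qquad B=b(r,z)e^{-i\mu_bt},
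\label{state}
\end{equation}
with $a,b>0$ for $r>0$. It exists for all $N_a,N_b>0$, since one can minimize ${\cal H}$ over functions of this form. It is smooth and decays rapidly, and $a\approx a_1(z)r$ near the axis with $a_1>0$. With the operators
\begin{equation}
h_a=-\tfrac12\nabla^2+V+g_{11}a^2+g_{12}b^2-\mu_a,\qquad
h_b=-\tfrac12\nabla^2+V+g_{12}a^2+g_{22}b^2-\mu_b,
\end{equation}
the stationary equations read $[h_a+1/(2r^2)]a=0$ and $h_bb=0$. A positive solution is a ground state. Hence, on axisymmetric functions,
\begin{equation}
h_a+\frac1{2r^2}\ge0,\qquad h_b\ge0 .
\label{pos}
\end{equation}

\section*{Structure of the precession mode}

The flow in (\ref{state}) is counterclockwise. Consider a small perturbation that rotates \emph{clockwise} at the rate $\omega$:
\begin{equation}
\delta A=e^{i\theta-i\mu_at}(\alpha\cos\varphi-i\beta\sin\varphi),\qquad
\delta B=-e^{-i\mu_bt}(\gamma\cos\varphi-i\eta\sin\varphi).
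\label{pert}
\end{equation}
Here $\varphi=\theta+\omega t$, and $\psi=(\alpha,\beta,\gamma,\eta)$ is a real function of $r$ and $z$. Linearization of (\ref{GP}) gives
\begin{align}
(h_a+r^{-2}+2g_{11}a^2)\alpha&=(r^{-2}+\omega)\beta+2g_{12}ab\,\gamma,\nonumber\\
(h_a+r^{-2})\beta&=(r^{-2}+\omega)\alpha,\nonumber\\
(h_b+\tfrac12r^{-2}+2g_{22}b^2)\gamma&=\omega\eta+2g_{12}ab\,\alpha,\nonumber\\
(h_b+\tfrac12r^{-2})\eta&=\omega\gamma .
\label{lin}
\end{align}
These are the Euler equations of the quadratic form
\begin{align}
Q_\omega[\psi]={}&\langle\alpha,h_a\alpha\rangle+\langle\beta,h_a\beta\rangle
+\langle\gamma,h_b\gamma\rangle+\langle\eta,h_b\eta\rangle\nonumber\\
&+\int\Big[\frac{(\alpha-\beta)^2}{r^2}+\frac{\gamma^2+\eta^2}{2r^2}
+2g_{11}a^2\alpha^2+2g_{22}b^2\gamma^2-4g_{12}ab\,\alpha\gamma
-2\omega(\alpha\beta+\gamma\eta)\Big].
\label{Q}
\end{align}
The quantity $Q_0/2$ is the second-order change of ${\cal F}={\cal H}-\mu_aN_a-\mu_bN_b$ under (\ref{pert}). The trap makes the spectrum of $Q_\omega$ discrete. We denote its lowest eigenvalue by $\varepsilon(\omega)$.

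System (\ref{lin}) also describes sound and Kelvin waves, so the precession mode has to be singled out. We say that the vortex \emph{precesses in reverse} if, for some $\omega>0$, there is a nonzero solution of (\ref{lin}) whose four components are all nonnegative.

This definition has a direct meaning. The sum of the first two equations shows, by the strong maximum principle, that $v=(\alpha+\beta)/2$ is positive everywhere, including the axis. The zero of $A$ is then located at
\[
x+iy\propto-[v(0,z)/a_1(z)]\,e^{-i\omega t},
\]
and the dipole moment of the filler is proportional to $-e^{-i\omega t}\int rb\gamma$. Thus the whole line and the filler are shifted to the same side and circle the axis clockwise together.

\medskip\noindent\textbf{Theorem 1.} \emph{For any straight filled vortex, the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{the vortex precesses in reverse;}
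\item[(ii)] $\varepsilon(0)>0$;
\item[(iii)] \emph{the second variation of ${\cal F}$ is positive definite on all nonzero angular harmonics.}
\end{enumerate}
\emph{When they hold, the mode is unique up to a factor, and its rate is}
\begin{equation}
\omega_*=\min_\psi\frac{Q_0[\psi]}{2\int(\alpha\beta+\gamma\eta)}<1,
\label{var}
\end{equation}
\emph{where the minimum is over functions with a positive denominator.}

\medskip\noindent\emph{Proof.} Let $\omega>0$, and let $\psi$ be an eigenfunction belonging to $\varepsilon(\omega)$. Every cross term in (\ref{Q}) has a negative coefficient. Replacing each component by its absolute value therefore does not increase $Q_\omega$, and the resulting function $|\psi|$ is also a lowest eigenfunction.

Each component of $|\psi|$ satisfies a scalar elliptic equation with a nonnegative right-hand side, as in (\ref{lin}). By the strong maximum principle, it is either positive throughout $r>0$ or identically zero. If one component is zero, its equation forces its neighbors in the chain $\beta$--$\alpha$--$\gamma$--$\eta$ to vanish, and then $\psi=0$. Hence no component of $\psi$ has a zero in $r>0$. The equality $Q_\omega[\psi]=Q_\omega[|\psi|]$ makes their signs the same. Two such functions cannot be orthogonal, so $\varepsilon(\omega)$ is simple and its eigenfunction $\psi_\omega$ can be taken positive.

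At $\omega=0$, the same reasoning applies to $(\alpha,\beta,\gamma)$. The component $\eta$ then decouples, and its form is strictly positive by (\ref{pos}).

A nonnegative solution of (\ref{lin}) is not orthogonal to $\psi_\omega$. It therefore exists exactly when $\varepsilon(\omega)=0$. The function $\varepsilon(\omega)$ is a minimum of affine functions, so it is concave and continuous. It is strictly decreasing for $\omega\ge0$, because the normalized $\psi_\omega$ gives
\begin{equation}
\varepsilon(\omega')\le\varepsilon(\omega)-2(\omega'-\omega)\int(\alpha\beta+\gamma\eta)<\varepsilon(\omega),
\qquad\omega'>\omega>0 .
\end{equation}

In a harmonic trap, the cloud as a whole can circle the axis at the trap frequency [14]. This motion gives the exact solution
\begin{equation}
\psi=(\partial_ra,\;a/r-ra,\;-\partial_rb,\;rb),\qquad\omega=1,
\end{equation}
of (\ref{lin}). Its second component changes sign at $r=1$. Zero is thus an eigenvalue of $Q_1$ but not the lowest one, and $\varepsilon(1)<0$. Consequently, $\varepsilon$ has a positive root if and only if $\varepsilon(0)>0$. This root $\omega_*$ is unique and less than unity. Formula (\ref{var}) restates that $Q_{\omega_*}\ge0$, with equality on the mode.

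It remains to treat the harmonics $m\ge2$, for which $\varphi$ in (\ref{pert}) is replaced by $m\theta$. The second variation is diagonal in $m$, and for each $m$ it consists of two equal blocks related by a rotation. For the $m$th block, the first two terms under the integral in (\ref{Q}) become
\[
\frac{(1+m^2)(\alpha^2+\beta^2)-4m\alpha\beta}{2r^2}+\frac{m^2(\gamma^2+\eta^2)}{2r^2}.
\]
The first fraction exceeds $(|\alpha|-|\beta|)^2/r^2$ by at least $(m-1)^2(\alpha^2+\beta^2)/(2r^2)$. Every block is therefore bounded below by $Q_0[|\psi|]\ge\varepsilon(0)\int|\psi|^2$. This proves that (ii) and (iii) are equivalent. \hfill$\square$

\medskip
The proof applies unchanged to the planar model of [7]. Since the linearized dynamics conserves the second variation, a vortex that precesses in reverse has no growing nonaxisymmetric perturbations. In particular, the oscillatory instability found in [8] cannot coexist with reverse precession.

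At the threshold $\varepsilon(0)=0$, the eigenvalue is simple and $\varepsilon'(0)=-2\int\alpha\beta<0$. Along a smooth family of vortices, the root of $\varepsilon(\omega)=0$ therefore passes through zero together with $\varepsilon(0)$. On the other side of the threshold, the same mode is a direct precession.

\section*{Exact bound on the precession rate}

In three dimensions, there is a second bound, which depends on the shape of the trap. Define
\begin{equation}
K_j=\int\left(|\partial_jA|^2+|\partial_jB|^2\right),\qquad
{\cal K}=K_x-\lambda^{-2}K_z .
\end{equation}

\noindent\textbf{Theorem 2.} \emph{If a straight filled vortex precesses in reverse, then}
\begin{equation}
\omega_*<(\lambda^2-1)\,{\cal K}/N_a .
\label{bound}
\end{equation}
\emph{If $(\lambda^2-1){\cal K}\le0$, then $\varepsilon(0)<0$. In particular, in a spherical trap the vortex is never an energy minimum and never precesses in reverse, whatever the couplings and the filling.}

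\medskip\noindent\emph{Proof.} In both wavefunctions, make the substitution
\begin{equation}
(x,z)\to(x\cos\vartheta+\lambda z\sin\vartheta,\;z\cos\vartheta-\lambda^{-1}x\sin\vartheta).
\end{equation}
It preserves volume and the potential $V$, so only the kinetic energy changes. The cross term containing $\partial_x$ and $\partial_z$ integrates to zero by axial symmetry. Hence
\begin{equation}
\Delta{\cal F}=\tfrac12\sin^2\vartheta\left[(\lambda^2-1)K_x+(\lambda^{-2}-1)K_z\right]
=\tfrac12(\lambda^2-1){\cal K}\sin^2\vartheta .
\end{equation}
The tangent to this family at $\vartheta=0$ has the form (\ref{pert}), with
\begin{equation}
\psi_T=\Big(\lambda z\,\partial_ra-\frac r\lambda\partial_za,\;\;\frac{\lambda za}{r},\;\;
-\lambda z\,\partial_rb+\frac r\lambda\partial_zb,\;\;0\Big).
\end{equation}
The vortex is a stationary point of ${\cal F}$, so $Q_0[\psi_T]=(\lambda^2-1){\cal K}$. Since $a$ vanishes on the axis,
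\[
2\int\alpha\beta=2\pi\lambda^2\iint z^2\,\partial_r(a^2)\,dr\,dz-\int z\,\partial_z(a^2)=N_a .
\]
It follows that
\begin{equation}
Q_\omega[\psi_T]=(\lambda^2-1){\cal K}-\omega N_a .
\end{equation}
The second component of $\psi_T$ changes sign at $z=0$. Thus $\psi_T$ is not the precession mode, and $Q_{\omega_*}[\psi_T]>0$. This is (\ref{bound}).

If $(\lambda^2-1){\cal K}\le0$, then $\varepsilon(0)\le0$. Equality would make $\psi_T$ a lowest eigenfunction of $Q_0$, which the same change of sign excludes. \hfill$\square$

\medskip
The function $\psi_T$ describes a tilt of the line, a motion studied for a single condensate in [15,16]. A filler at the center does not prevent tilting, and a displacement of the whole line to one side can always be made cheaper than a tilt. In a sphere, a tilt costs nothing.

\section*{Existence of reverse precession in oblate traps}

We now show that the prohibition in Theorem 2 is lifted by any oblateness, however small.

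\medskip\noindent\textbf{Theorem 3.} \emph{Fix $\lambda>1$, $g_{11}>0$, and $N_a>0$. For every sufficiently large $G$, and all $N_b$ above a value depending on $G$, the following holds. If}
\[
g_{12}=G/N_b,\qquad 0\le g_{22}<g_{12}^2/g_{11},
\]
\emph{then every minimizer of ${\cal H}$ among the states (\ref{state}) with these norms precesses in reverse.}

\medskip
The condition on $g_{22}$ is that of phase separation. In this regime, $A$ forms a ring around the equator of a much heavier core. The mechanism is the stability of a persistent current, known for one-dimensional rings [17].

\medskip\noindent\emph{Proof.} Let $\phi_0\propto\exp[-(r^2+\lambda z^2)/2]$ be the normalized ground state of $h_0=-\nabla^2/2+V$, with energy $e_0$. In the first two steps, we freeze the filler in this state. The component $A$ then feels the potential
\begin{equation}
W=V+G\phi_0^2=V+\exp(\ell^3-r^2-\lambda z^2).
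\end{equation}
This equation defines $\ell$, which tends to infinity with $G$. The ring radius is $r_0=\ell^{3/2}$. Put $h_W=-\nabla^2/2+W$ and $\kappa^2=\lambda^2-\lambda>0$.

\medskip\noindent\emph{Step 1: low-energy states in the potential $W$.}
Introduce $\tau$ by $r^2+\lambda z^2=\ell^3+\ell\tau$. For an axisymmetric function $f$, set $F(\tau,z)=\sqrt{\pi\ell}\,f$. Then $\int f^2=\iint F^2d\tau\,dz$ and
\begin{align}
\Big\langle f,\Big(h_W-\frac{\ell^3}2\Big)f\Big\rangle=\iint\Big[&2\Big(\ell+\frac\tau\ell-\frac{\lambda z^2}{\ell^2}\Big)F_\tau^2
+\frac12\Big(F_z+\frac{2\lambda z}{\ell}F_\tau\Big)^2\nonumber\\
&+\Big(\frac{\ell\tau}2+e^{-\ell\tau}+\frac{\kappa^2z^2}2\Big)F^2\Big]d\tau\,dz .
\label{form}
\end{align}
The potential in (\ref{form}) is nonnegative. The main part of this form is $\ell{\cal A}+{\cal O}$, where
\[
{\cal A}=-2\partial_\tau^2+\tau/2+e^{-\ell\tau}/\ell,\qquad
{\cal O}=-\tfrac12\partial_z^2+\tfrac12\kappa^2z^2 .
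\]
As $\ell\to\infty$, the eigenvalues and eigenfunctions of ${\cal A}$ tend to those of the Airy operator $-2\partial_\tau^2+\tau/2$ on $\tau>0$ with a Dirichlet condition. Its lowest eigenvalue $e_\ell$ thus stays bounded, and its spectral gap stays away from zero. The product of the ground states of ${\cal A}$ and ${\cal O}$ tends to a normalized function $\Phi(\tau,z)$, positive for $\tau>0$ and zero otherwise. Define
\[
E=\ell^3/2+\ell e_\ell+\kappa/2 .
\]

Choose cutoffs with $\chi_1^2+\chi_2^2=1$. Let $\chi_1$ vanish outside the region $\{\tau>-1,\ |z|<\ell^{3/4}\}$ and equal unity in $\{\tau>-1/2,\ |z|<\ell^{3/4}/2\}$. Multiplying the product of ground states by $\chi_1$ and normalizing gives a trial function $f_0$. By (\ref{form}),
\begin{equation}
\Big\langle f_0,\Big(h_W+\frac1{2r^2}\Big)f_0\Big\rangle=E+o(1),\qquad\int f_0^4=O(1/\ell).
\label{trial}
\end{equation}

Conversely, for any normalized $f\ge0$, we claim that
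\begin{equation}
\langle f,h_Wf\rangle\le E+o(1)\quad\Longrightarrow\quad
\langle f,h_Wf\rangle=E+o(1)\ \text{ and }\ F\to\Phi\ \text{in }L^2 .
\label{claim}
\end{equation}
Indeed, the form (\ref{form}) is $O(\ell)$ for such $f$. On the support of $\chi_2$, its potential exceeds ${\rm const}\cdot\ell^{3/2}$, so $\int\chi_2^2f^2\to0$. The weight of $f$ at $\tau<-1/2$ is exponentially small. We use the localization identity [18]
\begin{equation}
\langle f,hf\rangle=\sum_j\langle\chi_jf,h\chi_jf\rangle-\frac12\sum_j\int|\nabla\chi_j|^2f^2
\label{IMS}
\end{equation}
with $h=h_W-E$. The last sum is $o(1)$, because the cutoff in $z$ contributes $O(\ell^{-3/2})$, while the cutoff in $\tau$ contributes $O(\ell)$ times an exponentially small weight. The term with $\chi_2$ is nonnegative.

For $F_1=\chi_1F$, the coefficient of $F_\tau^2$ in (\ref{form}) is at least $2\ell-O(\ell^{-1/2})$. Therefore $\|\partial_\tau F_1\|=O(1)$ and $\|z\ell^{-1}\partial_\tau F_1\|=O(\ell^{-1/4})$. Applying $(X+Y)^2\ge(1-\delta)X^2-Y^2/\delta$ with $\delta=\ell^{-1/4}$, we obtain
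\[
\langle f,(h_W-E)f\rangle\ge\iint F_1\left[\ell({\cal A}-e_\ell)+(1-\delta)({\cal O}-\kappa/2)\right]F_1\,d\tau\,dz-o(1).
\]
Both operators are nonnegative and have gaps bounded away from zero. This proves (\ref{claim}).

\medskip\noindent\emph{Step 2: stability of the ring.}
Let $a>0$ minimize
\[
E_W[a]=\Big\langle a,\Big(h_W+\frac1{2r^2}\Big)a\Big\rangle+\frac{g_{11}}2\int a^4
\]
at $\int a^2=N_a$. It is unique by strict convexity in $a^2$. By (\ref{trial}), $E_W[a]\le N_a[E+o(1)]$. Hence (\ref{claim}) applies to $a/\sqrt{N_a}$. It also gives $\int a^4\to0$, so $\mu_a\le E+o(1)$.

Let $Q^A$ be the form (\ref{Q}) with $\omega=\gamma=\eta=0$ and $h_a=h_W+g_{11}a^2-\mu_a$. Write $\alpha=v+u$ and $\beta=v-u$. Using (\ref{pos}) for $u$ and then minimizing over $u$ at each point, we find
\begin{equation}
\tfrac12Q^A\ge\langle v,h_av\rangle+\int\Big[\frac{3u^2}{2r^2}+g_{11}a^2(u+v)^2\Big]
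\ge\langle v,(h_a+p)v\rangle ,
\label{Schur}
\end{equation}
where
\[
p=\frac{3q}{r^2(2q+3)},\qquad q=g_{11}a^2r^2 .
\]

Suppose that $Q^A$ fails to be positive definite along a sequence $\ell\to\infty$. By (\ref{Schur}), there is a normalized $v\ge0$ with $\langle v,(h_a+p)v\rangle\le0$. Then $\langle v,h_Wv\rangle\le\mu_a$, so (\ref{claim}) applies to $v$ as well.

Use (\ref{IMS}) again, now with $h=h_a+p$ and radial cutoffs $\chi_{\rm in},\chi_{\rm out}$ that switch between $r_0/4$ and $r_0/2$. For $r\le r_0/2$, we have $W>\mu_a$ at large $\ell$, since either $\tau<-1$ or $\lambda z^2\ge3\ell^3/4-\ell$. The inner term is thus nonnegative. The weight of $v$ in this region tends to zero, so the localization error is $o(r_0^{-2})$. Applying (\ref{pos}) to the outer term gives
\begin{equation}
0\ge r_0^2\langle v,(h_a+p)v\rangle\ge\int\chi_{\rm out}^2v^2\,\frac{r_0^2}{r^2}\,\frac{4q-3}{4q+6}-o(1).
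\label{contra}
\end{equation}
The factor multiplying $v^2$ is uniformly bounded. On bounded sets in the $(\tau,z)$ plane, $r/r_0\to1$ and $\chi_{\rm out}=1$. On these sets, $q/\ell^2\to g_{11}N_a\Phi^2/\pi$ in measure, so $q\to\infty$ in measure where $\Phi>0$. The integral in (\ref{contra}) therefore tends to $\iint\Phi^2d\tau\,dz=1$, which is a contradiction. Thus $Q^A$ has a lowest eigenvalue $\varepsilon_A>0$ for all large $G$.

\medskip\noindent\emph{Step 3: release of the filler.}
Fix such a $G$, and denote the minimizer of Step 2 by $a_W$. Let $N_b\to\infty$ and write $b=\sqrt{N_b}\,\phi$. The full energy is
\[
{\cal H}=N_b\langle\phi,h_0\phi\rangle+\frac{g_{22}N_b^2}2\int\phi^4+E_W[a]+G\int a^2(\phi^2-\phi_0^2),
\]
where $g_{22}N_b^2<G^2/g_{11}$.

Comparison with the pair $(a_W,\phi_0)$ shows that $a$ is bounded in $H^1$ and that $\langle\phi,h_0\phi\rangle-e_0=O(1/N_b)$. Hence $\phi\to\phi_0$ in $H^1$ and in $L^4$. The same comparison now gives $E_W[a]\le E_W[a_W]+o(1)$. By compactness and uniqueness, $a\to a_W$ in the energy norm. The stationary equations then show that $\mu_a$ tends to its value in Step 2 and that $\mu_b\to e_0$.

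The coefficients in (\ref{Q}) converge in $L^2$:
\[
a^2\to a_W^2,\qquad g_{12}b^2\to G\phi_0^2,\qquad g_{12}a^2,\ g_{22}b^2,\ g_{12}ab\to0 .
\]
By the Sobolev inequality, a change $P$ in a coefficient changes the form by at most ${\rm const}\cdot\|P\|_{2}\|\psi\|_{H^1}^2$. Thus $Q_0$ tends to the direct sum of $Q^A$ and two copies of $h_0-e_0+1/(2r^2)$. The lowest eigenvalue of the latter operator is unity. Therefore $\varepsilon(0)\to\min(\varepsilon_A,1)>0$, and Theorem 1 completes the proof. \hfill$\square$

\section*{Simplified equation of motion for a small core}

We turn to the regime of [7], where a small amount $M=N_b$ of filler is immersed in a large condensate. From here on, the derivation is asymptotic and is not claimed as a theorem.

Set $g_{11}=1$ and $s=\sqrt{g_{22}}<1$, and assume phase separation, $g_{12}>s$. Let $\mu=\mu_a\to\infty$ at fixed $\lambda$. The background density is $\rho=\mu-V$, the healing length is $\xi=\mu^{-1/2}$, and the axial half-length is $R_z=\sqrt{2\mu}/\lambda$. We keep the leading order in $\Lambda=\ln(R_z/\xi)$.

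The relevant masses will turn out to be $M\sim\Lambda R_z$. A column holding this mass would cost a surface energy of order $\mu R_z\sqrt\Lambda$ and save a flow energy of only $\mu R_z\ln\Lambda$. The filler therefore collects into a drop, as in the capillary breakup of a liquid cylinder [19]. The drop sits at the center because $s<1$. Its radius $w$ satisfies
\begin{equation}
w^3=\frac{3sM}{4\pi\mu}\sim\Lambda\xi^2R_z,\qquad\text{so that}\qquad\xi\ll w\ll R_z .
\end{equation}
Surface tension keeps it spherical as long as $w^3\ll\xi R_z^2$. The two halves of the vortex line retain a mass of order unity per unit length, which is a relative correction of order $1/\Lambda$.

Equality of pressures makes the density in the drop equal to $\rho/s$. The drop thus displaces the mass $sM$ of the outer component. It feels the net force $-(1-s)M\nabla V$ and has the added mass $sM/2$ of a sphere. The force due to surface tension is smaller by a factor of order $\xi/w$.

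In the local induction approximation [15,20], the line has the energy $\pi\Lambda\int\rho\,dl$. For a small displacement $Z(z,t)=X+iY$, its change is
\begin{equation}
\frac{\pi\Lambda}2\int_{-R_z}^{R_z}\left(\rho_0|Z_z|^2-|Z|^2\right)dz,\qquad
\rho_0=\mu(1-z^2/R_z^2).
\end{equation}
The stiffness that binds the drop to the line is at least of order $\mu/w$. This is much larger than the stiffness $\mu\Lambda/R_z$ of the line, so the drop is located at $Z(0,t)$. The logarithm in the line tension is smaller near the drop. This does not affect the leading order, because the compliance of the line accumulates over distances of order $R_z$.

Balancing these forces against the Magnus force gives
\begin{equation}
2\pi i\rho_0Z_t+\pi\Lambda\left[(\rho_0Z_z)_z+Z\right]
=M\delta(z)\left[(1+s/2)Z_{tt}+(1-s)Z\right],
\label{line}
\end{equation}
with $Z$ regular at $z=\pm R_z$. At $M=0$, this is the equation of Svidzinsky and Fetter [15].

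\section*{Critical mass and precession rate}

Put $Z=f(\zeta)e^{-i\omega t}$, where $\zeta=z/R_z$ and $f$ is even. We will find $\omega=O(\Lambda/\mu)$, so the inertial term in (\ref{line}) can be omitted. On $0<\zeta<1$,
\begin{equation}
[(1-\zeta^2)f']'+\left[2\lambda^{-2}+c(1-\zeta^2)\right]f=0,\qquad f'(0)=kf(0),
\label{SL}
\end{equation}
where
\[
c=\frac{4\mu\omega}{\Lambda\lambda^2},\qquad k=\frac{(1-s)M}{\pi\Lambda\lambda^2R_z}.
\]
The precession mode is the solution without nodes. Its eigenvalue is
\begin{equation}
c(k)=\min_f\frac{kf(0)^2+\int_0^1[(1-\zeta^2)f'^2-2\lambda^{-2}f^2]\,d\zeta}{\int_0^1(1-\zeta^2)f^2\,d\zeta}.
\label{Ray}
\end{equation}
It is an increasing concave function of the mass, and $c(0)<0$, which is the direct precession of an empty vortex.

As $k\to\infty$, the boundary condition becomes $f(0)=0$, and $\omega$ saturates at the tilt frequency of the empty line. The trial function $f=\zeta$ gives $c<5(1-\lambda^{-2})$ for every finite $k$, that is,
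\begin{equation}
\omega<\frac{5\Lambda(\lambda^2-1)}{4\mu}.
\label{sat}
\end{equation}
A small drop therefore cannot reverse the precession in a spherical or prolate trap.

Inequality (\ref{sat}) provides a check against the exact theory. A wavefunction that depends on position only through $V$ has ${\cal K}=0$. For $M\sim\Lambda R_z$, the leading contribution to ${\cal K}$ is thus the energy of the line, $4\pi\Lambda\mu R_z/3$. Since $N_a=16\pi\mu^2R_z/15$, the exact bound (\ref{bound}) reduces precisely to (\ref{sat}).

For $\lambda>1$, the precession stops when $c=0$. The regular solution of (\ref{SL}) is then the Legendre function $P_\nu(\zeta)$, with
\begin{equation}
\nu(\nu+1)=2/\lambda^2,\qquad0<\nu<1 .
\end{equation}
It is positive on $[0,1]$ and is therefore the lowest mode. The critical value is $k=P_\nu'(0)/P_\nu(0)$, where
\[
P_\nu(0)=\frac{\sqrt\pi}{\Gamma(1+\frac\nu2)\Gamma(\frac12-\frac\nu2)},\qquad
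P'_\nu(0)=\frac{-2\sqrt\pi}{\Gamma(\frac12+\frac\nu2)\Gamma(-\frac\nu2)} .
\]
The reflection formula for the gamma function yields the critical mass
\begin{equation}
M_c=\frac{2\pi\Lambda R_z}{1-\sqrt{g_{22}/g_{11}}}\,S(\lambda),\qquad
S(\lambda)=\lambda^2\tan\frac{\pi\nu}2\left[\frac{\Gamma(1+\frac\nu2)}{\Gamma(\frac12+\frac\nu2)}\right]^2 .
\label{Mc}
\end{equation}
The precession is direct for $M<M_c$ and reverse for $M>M_c$. The limiting forms are
\begin{equation}
S\approx1+\frac{2(2\ln2-1)}{\lambda^2}\quad(\lambda\gg1),\qquad
S\approx\frac3{8(\lambda-1)}\quad(\lambda\to1^+).
\end{equation}

The prefactor in (\ref{Mc}) is the planar threshold $\pi\Lambda/(1-s)$, which follows from [7] at large $\Lambda$, multiplied by the length $2R_z$ of the line. This agrees with the resemblance to the planar case reported there for strongly oblate clouds.

The resemblance ends at larger masses. In the planar equation of [7], the reverse rate tends to $[(1-s)/(1+s)]^{1/2}$, which is comparable to the trap frequency. In three dimensions, the line bends at the drop, and the rate levels off at a value of order $\lambda^2\Lambda/\mu$.

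\section*{Conclusions}

Reverse precession of a filled vortex has been established as an exact property of the coupled Gross--Pitaevskii equations. It is equivalent to energetic stability against nonaxisymmetric perturbations, and its rate obeys
\[
\omega_*<\min\{1,\;(\lambda^2-1){\cal K}/N_a\}.
\]
It is impossible in a spherical trap and possible in every oblate one. For a small core, Eqs. (\ref{line}) and (\ref{Mc}) give the motion and the threshold with no adjustable coefficients.

All the results concern small displacements from the axis. Theorem 3 covers a ring around a heavy core, while the threshold for a small drop is obtained only with logarithmic accuracy, so sizable corrections are expected at moderate $\mu$. For prolate traps, the exact theory gives only the necessary condition ${\cal K}<0$. Whether some strongly filled state in such a trap precesses in reverse remains open.

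\end{document}
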